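# Completely splittable modules for symplectic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple module for a reductive group is completely splittable if its restriction to every Levi subgroup is semisimple. We classify these modules for the symplectic groups $\mathrm{Sp}_{2n}$ in every rank and every odd characteristic $p$, and we determine their characters. For $n\ge p$ exactly $2^{(p+1)/2}$ of them have restricted highest weight. In smaller rank there are further families, which do not arise from the lowest alcove of the Howe dual group.

## 1. Introduction

In characteristic $0$, a simple module for a classical group can be analysed by restricting it step by step to smaller Levi subgroups. In characteristic $p$ these restrictions are usually not semisimple. A simple module for which all of them are semisimple is called *completely splittable*.

In type $A$ such modules are well understood. Kleshchev [Kl] introduced and classified them for the symmetric groups. Brundan, Kleshchev and Suprunenko [BKS] classified them for $\mathrm{GL}_n$. Mathieu and Papadopoulo [MP] computed their characters by combining Howe duality with the modular Verlinde formula.

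For the symplectic groups, individual families have been studied. Zalesskii and Suprunenko [ZS] treated the modules of dimension $(p^n\pm1)/2$, and Gow [Go] constructed $p-1$ of the fundamental modules. Baranov and Suprunenko [BS] described the restrictions of all fundamental modules to $\mathrm{Sp}_{2n-2}$. Foulle [Fo1, Fo2] carried the method of [MP] over to type $C$, using the duality of Adamovich and Rybnikov [AR], and Gilmer and Masbaum [GiM] obtained character formulas from topological quantum field theory. To our knowledge, the completely splittable modules themselves have not been classified in type $C$. We do this here for all odd $p$.

We now outline the results. The classification is Theorem 2.2. It lists five types of restricted highest weights, each defined by a single inequality. The rest of Section 2 reduces the theorem to restricted weights.

Sections 3 and 4 show that the list is complete. If the restriction of a simple module to $\mathrm{Sp}_{2n-2}$ is semisimple, each constituent is joined to the top one by a path, each step of which is a quotient of a tensor product with the natural module. Proposition 3.2 shows that certain steps are impossible. For each weight just outside our list we then find a constituent that cannot be reached. The recursion used in Section 3 is that of Perelomov and Popov [PP].

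Section 5 shows that the listed modules are completely splittable. For the first two types we use Howe duality, in the manner of [MP] and [Fo1]. The other types need a different argument, as the dual weight may lie far outside the lowest alcove. In Section 6 we count the modules in large rank and give their characters.

We do not treat characteristic $2$ or the orthogonal groups.

## 2. The classification

### 2.1.

Let $K$ be an algebraically closed field of characteristic $p>2$. Put $G_n=\mathrm{Sp}_{2n}(K)$, with natural module $V$. All modules are rational and finite dimensional. Weights are written in the usual basis $\varepsilon_1,\dots,\varepsilon_n$. Dominant weights are then partitions $\lambda$ with at most $n$ parts, and $\omega_i=(1^i)$. We put $\lambda_i=0$ for $i>n$, and write $\lambda'$ for the conjugate partition and $|\lambda|$ for the size.

The simple, Weyl, induced and indecomposable tilting modules are denoted by $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$. The Weyl character is $\chi(\lambda)$.

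The *beads* of $\lambda$ are the coordinates $l_i=\lambda_i+n+1-i$ of $\lambda+\rho$. The remaining positive integers are the *holes*. In increasing order, they are
$$h_j=n+j-\lambda'_j\qquad(j\ge1).$$
A bead $x$ is *removable* if $x-1$ is a hole.

For $m<n$ we embed $G_m$ on the last $m$ coordinates. Every Levi subgroup of $G_n$ is conjugate to a product of groups $\mathrm{GL}_r$ and one $G_m$. A module for a direct product is semisimple if and only if it is semisimple for each factor. So $L(\lambda)$ is completely splittable if and only if it is semisimple for all $G_m$ with $m<n$ and all $\mathrm{GL}_r$ with $r\le n$.

We use Steinberg's tensor product theorem, the linkage principle and the following standard facts; see [Ja, Part II].

**(F1)** Grade $L(\lambda)$ by depth below $\lambda$ with respect to a standard parabolic subgroup. The top piece $L_0$ is the simple module of highest weight $\lambda$ for the Levi factor. If $\lambda$ is restricted, $L_0$ generates $L(\lambda)$ under the Lie algebra $\mathfrak u^-$ of the opposite unipotent radical.

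**(F2)** Suppose all dominant weights $\kappa$ of a module lie in the closure of the lowest alcove. Then the module is a direct sum of simple Weyl modules. The condition reads $\kappa_1-\kappa_r+r-1\le p$ for $\mathrm{GL}_r$. It reads $\kappa_1+\kappa_2+2m-1\le p$ for $G_m$ with $m\ge2$, and $\kappa_1\le p-1$ for $G_1$.

**(F3)** The restriction of $\nabla(\lambda)$ to $G_{n-1}$ has a good filtration. By the classical branching rule, the weight $\nu$ of any $G_{n-1}$-primitive vector of $L(\lambda)$ therefore satisfies $\lambda_i\ge\nu_i\ge\lambda_{i+2}$ for all $i$.

Every weight $\kappa$ of $L(\lambda)$ satisfies $|\kappa_i|+|\kappa_j|\le\lambda_1+\lambda_2$ for $i\neq j$. For $k<p$, the module $S^kV=\nabla(k\varepsilon_1)$ is self-dual, hence simple.

### 2.2.

For $n=1$ every simple module is completely splittable, so we assume $n\ge2$.

**Theorem.** *Write $\lambda=\sum_i p^i\lambda^i$ with restricted weights $\lambda^i$. Then $L(\lambda)$ is completely splittable if and only if every $L(\lambda^i)$ is.*

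*If $\lambda$ is restricted, then $L(\lambda)$ is completely splittable if and only if one of the following holds.*

- **(a)** *$\lambda=0$, or $\lambda=\omega_1$, or $\lambda=\omega_i$ with $n-i\le p-2$.*
- **(b)** *$\lambda_1=\lambda_2=k\ge2$ and $2(n+k)-\lambda'_k-\lambda'_{k-1}\le p$.*
- **(c)** *$\lambda_1\ge2$, $\lambda_2=0$ and $\lambda_1+n\le p+1$.*
- **(d)** *$\lambda_1>\lambda_2>\lambda_3$ and $\lambda_1+\lambda_2+2n\le p+3$.*
- **(e)** *$\lambda_1>\lambda_2=\lambda_3\ge1$ and $\lambda_1+\lambda_2+2n-\lambda'_{\lambda_2}\le p$.*

In terms of beads and holes, the inequalities in (a), (b), (d) and (e) are, respectively,
$$h_1\le p-1,\qquad h_k+h_{k-1}\le p-1,\qquad l_1+l_2\le p+2,\qquad l_1+h_{\lambda_2}\le p .$$
Every weight in the list satisfies $\lambda_1+\lambda_2\le p-1$. For $n=2$, the list consists of all dominant weights with this property.

### 2.3.

Let $A\cong\mathrm{SL}_2$ be the subgroup attached to the root $\varepsilon_1-\varepsilon_2$.

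**Lemma.** *Let $\lambda$ be restricted. If $L(\lambda)$ is semisimple for the Lie algebra of $A$, then $\lambda_1+\lambda_2\le p-1$.*

**Proof.** Grade $L(\lambda)=\bigoplus_{j\ge0}L_j$ and $\mathfrak u^-=\bigoplus_{i>0}\mathfrak u_i$ with respect to the minimal parabolic subgroup containing $A$. The largest $A$-weight of $L(\lambda)$ is $\lambda_1+\lambda_2$. Suppose that this is at least $p$, and choose $j$ minimal such that $L_j$ has an $A$-weight $\ge p$. Then $j>0$, as $\lambda$ is restricted.

By (F1), $L_j$ is a quotient of $T=\bigoplus_{i>0}\mathfrak u_i\otimes L_{j-i}$. The weights of $\mathfrak u_i$ are at most $2$, and those of $L_{j-i}$ are at most $p-1$. So by (F2), $T$ is a tilting module with weights at most $p+1\le2p-2$. For $m\le 2p-2$, the head of the $\mathrm{SL}_2$-module $T(m)$ is restricted. Hence every simple quotient of $L_j$ is restricted.

On the other hand, the hypothesis gives an $A$-isomorphism $L_j\cong\bigoplus_{m<p}L(m)\otimes Z_m^{[1]}$, where $[1]$ denotes the Frobenius twist. The weights of each $Z_m$ lie in $\{0,\pm1\}$, and some $Z_m$ has the weight $1$. So $L_j$ has a direct summand $L(m+p)$, a contradiction. ∎

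### 2.4.

**Proposition.** *The first assertion of Theorem 2.2 holds.*

**Proof.** It suffices to consider the derived groups $M$ of the Levi subgroups. These are simply connected.

Suppose that every $L(\lambda^i)$ is completely splittable. By Lemma 2.3, all its weights pair to at most $p-1$ with all coroots. So its $M$-constituents are restricted, and $L(\lambda)$ is $M$-semisimple by Steinberg's theorem.

Conversely, let $L(\lambda)=L(\lambda^0)\otimes L(\tilde\lambda)^{[1]}$ be completely splittable. Then $L(\lambda)$ is semisimple for $\mathfrak m=\operatorname{Lie}M$, and hence so is $L(\lambda^0)$. Thus
$$L(\lambda^0)\cong\bigoplus_\nu L_M(\nu)\otimes Z_\nu^{[1]},$$
with $\nu$ restricted. Lemma 2.3 applies to $\lambda^0$, and the resulting bound on weights forces every $Z_\nu$ to be a trivial $M$-module. So $L(\lambda^0)$ is $M$-semisimple.

If $Z_\nu\ne0$, then $\operatorname{Hom}_{\mathfrak m}(L_M(\nu),L(\lambda))$ is a non-zero direct sum of copies of $L(\tilde\lambda)^{[1]}$. It is $M$-semisimple, because $L(\lambda)$ is. So $L(\tilde\lambda)$ is completely splittable, and we conclude by induction. ∎

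## 3. Tensor products with the natural module

In this section $G=G_m$, and $\nu$ is a dominant weight with beads $x_1>\dots>x_m$. Put $L=L(\nu)$, and let $v$ be a highest weight vector of $L$.

### 3.1.

Let $v_1,\dots,v_{2m}$ be a basis of $V$ whose weights $w_1,\dots,w_{2m}$ are
$$\varepsilon_1,\dots,\varepsilon_m,-\varepsilon_m,\dots,-\varepsilon_1.$$
Put $\bar a=2m+1-a$ and $g_a=\tfrac12+(w_a,\nu+\rho)\in K$. Thus $g_i=\tfrac12+x_i$ and $g_{\bar\imath}=\tfrac12-x_i$ for $i\le m$.

The Casimir tensor of $\operatorname{Lie}G$ is
$$\Omega=\sum_{i}\mathsf h_i\otimes \mathsf h_i+\sum_{\alpha>0}\tfrac{(\alpha,\alpha)}2\,(e_\alpha\otimes f_\alpha+f_\alpha\otimes e_\alpha),$$
where the $\mathsf h_i$ are dual to the orthonormal basis $\varepsilon_i$. Let $X=\Omega+m+\frac12\in\operatorname{End}_G(V\otimes L)$. Then $2X$ is the Casimir operator of $V\otimes L$ minus that of $L$. So $X$ acts as $g_a$ on any submodule isomorphic to $L(\nu+w_a)$.

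For $\varphi\in\operatorname{End}_G(V\otimes L)$, let $d_a(\varphi)$ be the coefficient of $v_a\otimes v$ in $\varphi(v_a\otimes v)$. Put
$$r_a(t)=\sum_{k\ge0}d_a(X^k)\,t^{-k-1}.$$
Define rational functions $P_a$ for $0\le a\le m$, and $Q_a$ for $m\le a\le 2m$, by
$$P_0=1,\quad P_a=P_{a-1}\frac{t-g_a+1}{t-g_a},\qquad Q_m=P_m\frac{2t+1}{2t},\quad Q_a=Q_{a-1}\frac{t-g_a+1}{t-g_a}.$$

**Lemma.** *(i) If $d_a(\varphi)=0$ for all $a$, then $\varphi=0$.*

*(ii) For $1\le i\le m$ we have*
$$r_i=\frac{P_{i-1}}{t-g_i},\qquad r_{\bar\imath}=\frac{Q_{\bar\imath-1}}{t-g_{\bar\imath}}+\frac{r_i}{2t}.$$

**Proof.** (i) View $\varphi$ as a homomorphism $V^*\otimes V\otimes L\to L$, and compose it with the functional "coefficient of $v$". By hypothesis and by weights, the composite vanishes on $V^*\otimes V\otimes v$. This subspace generates $V^*\otimes V\otimes L$ under the negative unipotent subgroup, and the functional is invariant under that subgroup. So the image of the homomorphism is a proper submodule of $L$, hence zero.

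(ii) For $b<a$, the difference $\alpha=w_b-w_a$ is a positive root, $e_\alpha v_a$ is a non-zero multiple of $v_b$, and $f_\alpha e_\alpha v_a=v_a$. Therefore
$$e_\alpha v_a\otimes f_\alpha v=f_\alpha(e_\alpha v_a\otimes v)-v_a\otimes v .$$
Put $c_{ba}=(\alpha,\alpha)/2$. This is $2$ if $b=\bar a$, and $1$ otherwise. Expanding $X(v_a\otimes v)$ and applying $\varphi$, we get
$$d_a(\varphi X)=\big((w_a,\nu)+m+\tfrac12\big)d_a(\varphi)+\sum_{b<a}c_{ba}\big(d_b(\varphi)-d_a(\varphi)\big).$$
The total coefficient of $d_a(\varphi)$ on the right is $g_a$. Hence
$$(t-g_a)\,r_a=1+\sum_{b<a}c_{ba}\,r_b. \tag{1}$$

Put $S_a=1+r_1+\dots+r_a$. For $a\le m$, induction gives $S_a=P_a$ and the first formula.

Now let $a=\bar\imath$, and assume that $S_{a-1}=Q_{a-1}-P_i/2t$. This holds for $i=m$. We have $P_i=(t-g_i+1)r_i$ and $g_a=1-g_i$, so (1) gives
$$(t-g_a)r_a=S_{a-1}+r_i=Q_{a-1}+(t-g_a)\,r_i/2t .$$
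This is the second formula. Adding $r_a$ to $S_{a-1}$ gives $S_a=Q_a-P_{i-1}/2t$, which continues the induction. ∎

### 3.2.

**Proposition.** *Suppose that $x_1\le p$. Let $x_i$ and $x_j$ be distinct removable beads with $x_i+x_j=p+1$. Then*
$$\operatorname{Hom}_G\big(V\otimes L(\nu-\varepsilon_i),L(\nu)\big)=0 .$$

**Proof.** As $V$ is self-dual, we must show that $L(\nu-\varepsilon_i)$ is not a submodule of $V\otimes L$. It suffices to show that
$$\xi=\tfrac12-x_i=x_j-\tfrac12\in K$$
is not an eigenvalue of $X$. Note that $\xi\ne0$, since $x_i\neq x_j$ and all beads lie in $[1,p]$.

If $g_a=\xi$ for some $a\le m$, then $x_a\equiv x_j-1\pmod p$. This is impossible, because $x_j-1$ is a hole in $[1,p]$. For $a>m$, we have $g_a=\xi$ only if $a=\bar\imath$.

The function $P_m$ has the factor $t-g_j+1=t-\xi$. So $Q_{\bar\imath-1}$ vanishes at $\xi$. By Lemma 3.1(ii), every $r_a$ is regular at $\xi$.

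Choose a polynomial $f$ with $f(\xi)\ne0$ such that every $fr_a$ is a polynomial. The coefficient of $t^{-1}$ in $fr_a$ is $d_a(f(X))$, which is therefore zero. By Lemma 3.1(i), $f(X)=0$. ∎

## 4. Completeness of the list

For $1\le i\le n$, let $\lambda[i]$ be the dominant weight of $G_{n-1}$ obtained by deleting $\lambda_i$ from $(\lambda_1,\dots,\lambda_n)$. The beads of $\lambda[1]$ are $l_2,\dots,l_n$.

### 4.1.

**Proposition.** *Let $n\ge3$, and let $\lambda$ be restricted with $l_1\le p+1$. Let $\nu\ne\lambda[1]$ be a dominant weight of $G_{n-1}$ whose beads satisfy $l_{a+1}\le x_a<l_a$ for all $a$. Suppose that there are $i\ne j$ such that*

- *$x_i$ and $x_j$ are removable and $x_i+x_j=p+1$;*
- *$x_a=l_{a+1}$ for all $a\notin\{i,j\}$.*

*Then $L(\lambda)$ is not semisimple for $H=G_{n-1}$.*

**Proof.** Assume that it is semisimple. Let $L_t$ be the sum of the weight spaces with first coordinate $\lambda_1-t$. Then $L_0\cong L(\lambda[1])$.

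Since $p$ is odd, $\mathfrak u^-$ is generated by its part of degree one, which is the natural $H$-module $V_H$. By (F1), $L_t$ is a quotient of $V_H\otimes L_{t-1}$ for $t\geq1$. So for each constituent $L(\kappa)$ of $L_t$ there is a constituent $L(\kappa^\circ)$ of $L_{t-1}$ with
$$\operatorname{Hom}_H(V_H\otimes L(\kappa^\circ),L(\kappa))\ne0. \tag{2}$$
This forces $\kappa=\kappa^\circ\pm\varepsilon_a$ for some $a$. By induction, every constituent $L(\kappa)$ of $L_t$ satisfies
$$\sum_a|\kappa_a-\lambda_{a+1}|\le t. \tag{3}$$

Now put $t=|\nu|-|\lambda[1]|\ge1$. We claim that $L(\nu)$ occurs in $L_t$. The weight spaces of $L(\lambda)$ with coordinate sum $|\lambda|$ form the simple $\mathrm{GL}_n$-module of highest weight $\lambda$. We have $l_1-l_n\le p$. So by (F2), this is a Weyl module, and its restriction to $\mathrm{GL}_{n-1}$ is a direct sum of simple Weyl modules.

The partition $\nu$ interlaces $\lambda$. By the classical branching rule, there is thus a $\mathrm{GL}_{n-1}$-primitive vector of weight $(\lambda_1-t,\nu)$. Its coordinate sum is maximal, so it is $H$-primitive. This proves the claim.

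Take $\kappa=\nu$ in (2), and apply (3) to $\kappa^\circ$. We obtain $\kappa^\circ=\nu-\varepsilon_a$ with $\nu_a>\lambda_{a+1}$, so $a\in\{i,j\}$. As $x_1<l_1\le p+1$, this contradicts Proposition 3.2. ∎

### 4.2.

**Proposition.** *If $\lambda$ is restricted and $L(\lambda)$ is completely splittable, then $\lambda$ is of one of the types (a)–(e).*

**Proof.** We use induction on $n$. The case $n=2$ is Lemma 2.3. Let $n\ge3$ and $\lambda\neq0$.

The weight $(\lambda_i,\lambda[i])$ is conjugate to $\lambda$ and dominant for $G_{n-1}$, so its weight vector is $G_{n-1}$-primitive. Hence $L(\lambda[i])$ is a direct summand of the restriction of $L(\lambda)$, and is completely splittable. It is restricted by Lemma 2.3. By induction, **every $\lambda[i]$ is in the list for $G_{n-1}$**.

When applying Proposition 4.1, we specify $\nu$ by some of its beads. The others are $x_a=l_{a+1}$.

*Case 1: $\lambda_2=0$.* Let $k=\lambda_1\ge2$, so that $L(\lambda)=S^kV$. Suppose that $k+n\ge p+2$, and put $r=p+2-k\le n$. Let $E$ be the natural module of $\mathrm{GL}_r$. Then $S^{k-1}E\otimes E^*$ is a $\mathrm{GL}_r$-summand of $S^kV$.

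Multiplication by the identity tensor embeds $S^{k-2}E$ into $S^{k-1}E\otimes E^*$. The space of homomorphisms in the opposite direction is one-dimensional, and is spanned by the contraction. The composite of the two maps is the scalar $r+k-2=p$. So the embedding does not split, a contradiction. Thus (c) holds.

*Case 2: $\lambda_1=\lambda_2=\lambda_3$.* The first two parts of $\lambda[1]$ are equal, and $\lambda[1]$ has the same holes $h_1,\dots,h_{\lambda_1}$ as $\lambda$. So $\lambda$ satisfies (a) or (b).

*Case 3: $\lambda=\omega_2$.* From $\lambda[n]$ we get $n\le p+1$. Suppose that $n=p+1$. Then $\Lambda^2V\cong L(\omega_2)\oplus K$, and its restriction to $G_p$ has the summand $\Lambda^2(K^{2p})$. This summand is not semisimple, because its invariant vector is killed by the contraction with the symplectic form. Thus $n\le p$, and (a) holds.

*Case 4: $\lambda_1=\lambda_2=k>\lambda_3$ and $k\ge2$.* Put $\sigma=h_k+h_{k-1}$ and $c=\lambda'_{k-1}$. Passing to $\lambda[n]$ lowers $\sigma$ by $2$ if $c<n$, and by $1$ if $c=n$. So if (b) fails, then either $\sigma=p$, or $\sigma=p+1$ and $c<n$.

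We have $h_k=l_1-2$ and $h_{k-1}\ge1$. Also $h_{k-1}\ge2$ if $c<n$. In both cases, therefore, $l_1\le p+1$. There are three possibilities.

- Suppose that $c=2$. Then $\sigma=2l_2-3$ is odd, so $\sigma=p$. Moreover $l_3\le l_2-3$. Take $x_1=l_2$ and $x_2=l_2-2$.
- Suppose that $c\ge3$ and $\sigma=p$. Here $l_3=l_2-2$ and $\sigma=l_3+l_c$, so $c\ge4$ by parity. Take $x_2=l_3+1$ and $x_{c-1}=l_c$.
- Suppose that $c\ge3$ and $\sigma=p+1$. Again $l_3=l_2-2$ and $\sigma=l_3+l_c$. As $c<n$, we have $l_{c+1}\le l_c-2$. Take $x_2=l_3+1$ and $x_c=l_c-1$.

Each time, the two beads named are removable in $\nu$, their sum is $p+1$, and $x_2>l_3$. This contradicts Proposition 4.1. Thus (b) holds.

*Case 5: $\lambda_1>\lambda_2>\lambda_3$.* From $\lambda[n]$ we get $l_1+l_2\le p+4$. Suppose that $l_1+l_2\ge p+3$. As $l_2\ge3$, we have $l_1\le p+1$. Take
$$x_1=p+2-l_2,\qquad x_2=l_2-1 .$$
If $l_1+l_2=p+3$, then $x_1=l_1-1$. If $l_1+l_2=p+4$, then $x_1=l_1-2$, and $l_1\ge l_2+3$ by parity. In either case $l_2<x_1<l_1$. Also $x_2>l_3$. So both beads are removable, contradicting Proposition 4.1. Thus (d) holds.

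*Case 6: $\lambda_1>\lambda_2=\lambda_3\ge1$.* Put $b=\lambda'_{\lambda_2}\ge3$, $h=h_{\lambda_2}=l_b-1$ and $s=l_1+h$. If $b\ge4$, then $\lambda[2]$ is of type (e), which gives $s\le p+1$. If $b=3$, then $\lambda[2]$ is of type (d), which gives $s\le p+2$.

Suppose that $s\ge p+1$. As $h\ge1$, we have $l_1\le p+1$. Take
$$x_1=p-h,\qquad x_{b-1}=l_b=h+1.$$
If $s=p+1$, then $x_1=l_1-1$. If $s=p+2$, then $b=3$, $x_1=l_1-2$ and $l_1+l_2=p+4$, so $l_1\ge l_2+3$ by parity. In either case $l_2<x_1<l_1$. Both beads are removable, contradicting Proposition 4.1. Thus (e) holds. ∎

## 5. The listed modules are completely splittable

### 5.1.

Let $W$ be a symplectic space of dimension $2k<p$. Let $\Gamma$ be one of $\mathrm{Sp}(W)$, $\mathrm{GL}(W)$ or $\mathrm{SL}_2$. A tilting $\Gamma$-module is *negligible* if none of its summands is a $T(\kappa)$ with $\kappa$ in the open lowest alcove $C$. For $\kappa\in C$, the module $T(\kappa)$ is simple. We need the following results of Georgiev and Mathieu [GeM]; see also [AP].

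**(T1)** The module $T(\kappa)$ is negligible if and only if $p$ divides its dimension. The tensor product of a negligible module with any tilting module is negligible.

**(T2)** Let $T$ be tilting and $\kappa\in C$. The multiplicity of $T(\kappa)$ as a summand of $T$ is $\sum_w\operatorname{sgn}(w)\,(T:\Delta(w\cdot\kappa))$. The sum runs over the elements $w$ of the affine Weyl group for which $w\cdot\kappa$ is dominant.

Put $\Lambda_r=\Lambda(K^r\otimes W)=(\Lambda W)^{\otimes r}$. Each $\Lambda^iW$ is a summand of $W^{\otimes i}$. So $\Lambda_r$ and all its $\mathrm{GL}(W)$-summands are tilting for $\mathrm{GL}(W)$ and for $\mathrm{Sp}(W)$. They are also tilting for the group $\mathrm{SL}_2\to\mathrm{Sp}(W)$ which acts on $W$ as $L(2k-1)$.

**Lemma.** *A negligible $\mathrm{GL}(W)$-summand $T$ of $\Lambda_r$ is negligible for $\mathrm{Sp}(W)$.*

**Proof.** Put $\zeta=e^{\pi i/p}$. Let $D$ be the evaluation of formal characters at $\operatorname{diag}(\zeta^{2k-1},\zeta^{2k-3},\dots,\zeta^{1-2k})$. By Weyl's formula,
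$$D(\chi(\kappa))=\prod_{\alpha>0}\frac{\sin(\pi\langle\kappa+\rho,\alpha^\vee\rangle/p)}{\sin(\pi\langle\rho,\alpha^\vee\rangle/p)} .$$
This expression vanishes on the walls, and is anti-invariant under the affine Weyl group. By (T2), $D(T)=0$.

Now restrict $T$ to $\mathrm{SL}_2$. There $D(T(j))>0$ for $j\le p-2$, and $D(T(j))=0$ for $j\ge p-1$. So $T$ is negligible for $\mathrm{SL}_2$. Hence every $\mathrm{Sp}(W)$-summand of $T$ has dimension divisible by $p$, and (T1) applies. ∎

### 5.2.

We recall Howe duality in characteristic $p$ from [AR]. The space $\Lambda_n$ is the spinor module of the orthogonal space $V\otimes W$. It thus carries an action of $G_n$ commuting with $\mathrm{Sp}(W)$. The subspace $\Lambda^{d_1}W\otimes\dots\otimes\Lambda^{d_n}W$ has weight $(d_1-k,\dots,d_n-k)$. The subgroup $\mathrm{GL}_r\times G_{n-r}$ acts factorwise on $\Lambda_n=\Lambda_r\otimes\Lambda_{n-r}$, and the action of $\mathrm{GL}_r$ on $\Lambda_r$ is the natural one twisted by $\det^{-k}$.

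By [AR], the image of $G_m$ spans $\operatorname{End}_{\mathrm{Sp}(W)}(\Lambda_m)$, and the image of $\mathrm{GL}_r$ spans $\operatorname{End}_{\mathrm{GL}(W)}(\Lambda_r)$.

**Proposition.** *Let $k\ge1$ and $\lambda_1\le k$. Suppose that $h_k+h_{k-1}\le p-1$, where $h_0=0$. Then $L(\lambda)$ is completely splittable.*

**Proof.** As $h_j\ge j$, we have $2k<p$. Let
$$\mu=(n-\lambda'_k,\dots,n-\lambda'_1),$$
a dominant weight of $\mathrm{Sp}(W)$. Then $\mu+\rho=(h_k,\dots,h_1)$, so $\mu\in C$.

For a tilting $\mathrm{Sp}(W)$-module $T$, let $F(T)$ be the quotient of $\operatorname{Hom}(T(\mu),T)$ by the subspace of maps that are not split injections. Then $F$ is a $K$-linear functor, and $\dim F(T)$ is the multiplicity of $T(\mu)$ as a summand of $T$.

We first show that $F(\Lambda_n)\cong L(\lambda)$. The algebra $\operatorname{End}_{\mathrm{Sp}(W)}(\Lambda_n)$ acts irreducibly on $F(\Lambda_n)$, and hence so does $G_n$. The $\kappa$-weight space is
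$$F\big(\Lambda^{k+\kappa_1}W\otimes\dots\otimes\Lambda^{k+\kappa_n}W\big). \tag{4}$$
By Howe duality in characteristic $0$, the Weyl multiplicity of $\Delta(\mu)$ in this tensor product is the multiplicity of $\kappa$ in $\chi(\lambda)$. So (4) vanishes unless $\kappa\le\lambda$. For $\kappa=\lambda$ the tensor product has highest weight $\mu$, so (4) is non-zero. Thus the highest weight is $\lambda$.

Now let $\Gamma$ be $\mathrm{Sp}(W)$ or $\mathrm{GL}(W)$. Write $\Lambda_r=T_0\oplus T_1$, where $T_0$ is a sum of simple tilting $\Gamma$-modules with weights in the lowest alcove and $T_1$ is negligible. By (T1) and Lemma 5.1,
$$F(T_1\otimes\Lambda_{n-r})=0.$$
So every endomorphism of $\Lambda_r$ that factors through $T_1$ acts as zero on $F(\Lambda_r\otimes\Lambda_{n-r})$. The action of $\operatorname{End}_\Gamma(\Lambda_r)$ therefore factors through a quotient of the semisimple algebra $\operatorname{End}_\Gamma(T_0)$.

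By the two spanning statements above, $L(\lambda)$ is semisimple for $G_r$ and for $\mathrm{GL}_r$, for every $r$. ∎

The trivial and natural modules are clearly completely splittable. So types (a) and (b) are settled.

### 5.3.

For $\lambda$ of type (c), (d) or (e), we have $\lambda_1+\lambda_2+n-1\le p$. By (F2), $L(\lambda)$ is then semisimple for every $\mathrm{GL}_r$.

In type (c), the restriction of $S^{\lambda_1}V$ to $G_m$ is a direct sum of symmetric powers of degree less than $p$. These are simple, so type (c) is settled. Type (d) is covered by the following lemma.

**Lemma.** *If $n\ge2$ and $\lambda_1+\lambda_2+2n\le p+3$, then $L(\lambda)$ is completely splittable.*

**Proof.** We have $\lambda_1+\lambda_2+n-1\le p$ and $\lambda_1\le p-1$. For $m<n$ we also have $\lambda_1+\lambda_2+2m-1\le p$. Now apply (F2). ∎

### 5.4.

**Proposition.** *If $\lambda$ is of type (e), then $L(\lambda)$ is completely splittable.*

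**Proof.** We use induction on $n$. By 5.3, it suffices to show that the restriction to $H=G_{n-1}$ is semisimple, and that its constituents are completely splittable.

Put $k=\lambda_2$, $b=\lambda'_k\ge3$ and $h=h_k=l_b-1$. Then $l_2\ge h+2$ and $l_1\ge h+4$. Together with $l_1+h\le p$, this gives
$$h+1\le(p-3)/2. \tag{5}$$

Let $\nu$ be the weight of an $H$-primitive vector, and let $x_1>\dots>x_{n-1}$ be its beads. By (F3):

- $h+2\le x_1\le p-h-1$;
- $\nu_i=k$ for $2\le i\le b-2$;
- $x_i\le h+1$ for $i\ge b-1$.

We claim that distinct weights $\nu,\tilde\nu$ of this kind are not linked. Write $\|x\|$ for the distance from $x$ to $p\mathbb Z$. If $\nu$ and $\tilde\nu$ are linked, then the multisets $\{\|x_i\|\}$ and $\{\|\tilde x_i\|\}$ agree, and $|\nu|\equiv|\tilde\nu|\pmod2$.

Discard the common beads with $2\le i\le b-2$. For $i\ge b-1$, inequality (5) gives
$$\|x_i\|=x_i\le h+1\le\|x_1\|,$$
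and the same holds for $\tilde\nu$. It follows that $\|x_1\|=\|\tilde x_1\|$, and that $x_i=\tilde x_i$ for $i\ge2$. The possibility $\tilde x_1=p-x_1$ is excluded by parity. This proves the claim.

Let $B$ be the summand of the restriction belonging to one linkage class. All its primitive vectors have the same weight $\nu$. So $\nu$ is its highest weight, and its socle is a sum of copies of $L(\nu)$. Since $B$ is contravariantly self-dual, its head is also a sum of copies of $L(\nu)$.

Hence $B$ is generated by its $\nu$-weight space, and is a quotient of a sum of copies of $\Delta(\nu)$. The radical of $B$ therefore does not have the weight $\nu$. So it meets the socle trivially, and is zero. Thus the restriction to $H$ is semisimple.

Finally, let $L(\nu)$ be a constituent. By (F3), we have $\lambda_1\ge\nu_1\ge k\ge\nu_2$ and $\nu'_k\ge b-2$. There are three cases.

- Suppose that $\nu_1=k$. The $k$-th hole of $\nu$ is at most $h+1$. By (5), Proposition 5.2 applies to $\nu$.
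- Suppose that $\nu_1>\nu_2=k$. Then
$$\nu_1+\nu_2+2(n-1)-\nu'_k\le\lambda_1+k+2n-b\le p .$$
If $\nu'_k\ge3$, then $\nu$ is of type (e), and induction applies. If $\nu'_k=2$, then Lemma 5.3 applies.
- Suppose that $\nu_2<k$. Then $b=3$ and $\nu_1+\nu_2+2(n-1)\le p$, so Lemma 5.3 applies.

In each case $L(\nu)$ is completely splittable. ∎

Together with Propositions 2.4 and 4.2, this proves Theorem 2.2.

## 6. Some consequences

### 6.1.

In large rank, the construction of 5.2 gives every restricted completely splittable module other than $V$.

**Corollary.** *If $n\ge p$, then $G_n$ has exactly $2^{(p+1)/2}$ completely splittable simple modules with restricted highest weight.*

**Proof.** Types (c), (d) and (e) do not occur for $n\ge p$. Set $\omega_1$ aside, and send each remaining weight $\lambda$ to $\{h_1,\dots,h_{\lambda_1}\}$. Since $n\ge p$, this is a bijection onto the subsets of $\{1,\dots,p-1\}$ in which any two distinct elements have sum at most $p-1$.

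There are $2^{(p-1)/2}$ such sets contained in $\{1,\dots,(p-1)/2\}$. For $0\le j\le(p-3)/2$, there are $2^j$ such sets with largest element $p-1-j$. The total is $2^{(p+1)/2}-1$, and $\omega_1$ accounts for one more. ∎

### 6.2.

It remains to give the characters. By Steinberg's theorem, we may assume that $\lambda$ is restricted. For $\lambda=0$, for $\lambda=\omega_1$ and in type (c), the character is $\chi(\lambda)$. For the other weights of types (a) and (b), the weight multiplicities are given by (4) and (T2). This is the Verlinde formula in the form used in [MP] and [Fo1]. The remaining types are as follows.

**Theorem.** *Let $\lambda$ be of type (d) or (e). Put $b=\lambda'_{\lambda_2}$ and $s=\lambda_1+\lambda_2+2n-b$.*

*(i) Suppose that $s=p$. Put $t=\min(b-1,\lambda_1-\lambda_2)$, and for $0\le j\le t$ put*
$$\lambda^{(j)}=\lambda-j\varepsilon_1-(\varepsilon_{b-j+1}+\dots+\varepsilon_b).$$
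*Then $\operatorname{ch}L(\lambda)=\sum_{j=0}^t(-1)^j\chi(\lambda^{(j)})$.*

*(ii) If $s=p+1$ and $\lambda_2-\lambda_3\ge2$, then $\operatorname{ch}L(\lambda)=\chi(\lambda)-\chi(\lambda-2\varepsilon_1-2\varepsilon_2)$.*

*(iii) In all other cases, $\operatorname{ch}L(\lambda)=\chi(\lambda)$.*

**Proof.** We use Jantzen's sum formula [Ja, II.8.19]. All weights involved have their beads in $[1,p]$. For such a weight, the formula has one term for each pair of beads $x>y$ with $x+y>p$. That term is the Weyl character obtained by replacing $(x,y)$ with $(p-y,p-x)$. It vanishes unless both new entries are holes.

Put $h=l_b-1$, so that $s=l_1+h$. This $h$ is the largest hole below $l_2$. A non-zero term for $\lambda$ therefore requires $p-x\le h$. Since $l_2+h\le s-2<p$, this forces $x=l_1$ and $s\ge p$. So $\Delta(\lambda)$ is simple if $s<p$.

If $s=p+1$, then $b=2$ and $p-l_1=l_2-2$. The only possible term has $y=l_2$. It is non-zero precisely when $\lambda_2-\lambda_3\ge2$, and it is then $\chi(\lambda-2\varepsilon_1-2\varepsilon_2)$. This weight lies in the lowest alcove, so its Weyl character is simple. This proves (ii) and (iii).

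Now let $s=p$. The weight $\lambda^{(j)}$ arises from $\lambda$ by lowering the first bead to $l_1-j$ and moving the hole at $h$ to $h+j$. We have $p-l_2>h+t$. So again only the first bead can play the role of $x$, and $p-x=h+j$.

The beads $y$ with $h+j<y\le l_2$ are the numbers $h+j'$ with $j<j'\le b-1$. The entry $p-y=l_1-j'$ is a hole if and only if $j'\le\lambda_1-\lambda_2$. Reordering the beads takes $j'-j-1$ transpositions. So the Jantzen sum of $\Delta(\lambda^{(j)})$ is
$$\sum_{j<j'\le t}(-1)^{j'-j-1}\chi(\lambda^{(j')}).$$
It is zero for $j=t$. By downward induction, it equals $\operatorname{ch}L(\lambda^{(j+1)})$ for $j<t$. Hence $\chi(\lambda^{(j)})=\operatorname{ch}L(\lambda^{(j)})+\operatorname{ch}L(\lambda^{(j+1)})$ for $j<t$, and (i) follows. ∎

For example, let $p=11$, $n=6$ and $\lambda=(4,1^5)$. The beads are $10,6,5,4,3,2$, and the first four holes are $1,7,8,9$. So neither Proposition 5.2 nor Lemma 5.3 applies. But $\lambda$ is of type (e), so $L(\lambda)$ is completely splittable, and
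$$\operatorname{ch}L(4,1^5)=\chi(4,1^5)-\chi(3,1^4)+\chi(2,1^3)-\chi(1^3).$$
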